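\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Almost Periodicity of Outer Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Fej\'er-Riesz theorem is extended to positive semidefinite matrix
trigonometric polynomials with arbitrary real frequencies: if the
determinant is not identically zero, the outer factor is almost
periodic in the sense of Bohr.  This is deduced from a sharp metric
entropy condition for almost periodic functions with bounded spectrum.
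The Krein-Levin theorem on absolutely convergent series is shown to
fail without strict positivity, while for scalar polynomials its
conclusion survives with two independent frequencies but not with
three.  The results answer questions of Lawton.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Fej\'er and Riesz, a nonnegative trigonometric
polynomial with integer frequencies between $-\tau$ and $\tau$ is the
squared modulus of an outer polynomial with frequencies between $0$ and
$\tau$.  Suppose instead that the frequencies of
$Q(x)=\sum A_\lambda e^{i\lambda x}\ge0$ are arbitrary real numbers in
$[-\tau,\tau]$.  A theorem of Krein still gives $Q=|P|^2$, where $P$ is
entire of exponential type, and is bounded and outer in the upper
half-plane (see \cite{Levin}, and \cite{RR} for matrix coefficients).
In general $P$ is not a trigonometric polynomial, and one asks whether
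it is at least {\it almost periodic}, that is, a uniform limit of
trigonometric polynomials.  Krein and Levin (\cite{KL}, \cite{Levin})
studied this question for almost periodic $Q$ with bounded spectrum.
They showed by example that $P$ need not be almost periodic.  They also
proved that $P$ has an absolutely convergent Fourier series if $Q$ has
one and $\inf Q>0$.  For the matrix version of the latter result, see
\cite{Sp}, \cite{RSW} and \cite{BKS}.

These positive results rest on inverting $Q$, or taking its logarithm,
in a Banach algebra, so they do not apply once $Q$ comes arbitrarily
close to zero.  Lawton \cite{L21}, also assuming $\inf Q>0$,
characterized almost periodicity of a scalar $P$ in terms of its
argument.  He asked what can be concluded when merely $Q\ge0$, how $P$
is related to the factor of Helson and Lowdenslager \cite{HL} on the
Bohr compactification, and what the matrix and operator analogues are.
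We answer the first two questions and the matrix part of the third.  To
our knowledge, almost periodicity of $P$ has been open even for scalar
trigonometric polynomials.  The argument of $P$ is the Hilbert
transform of $\frac12\log Q$.  This transform does not preserve almost
periodicity, and $\log Q$ has singularities whose positions depend on
the arithmetic of the frequencies.

It turns out that no arithmetic assumption is needed.  The {\it hull}
of $Q$ is the uniform closure of the set of its translates.  Let
$N(\eps)$ be the least number of open balls of radius $\eps$ in the
hull that cover it.  Let $\kappa$ be the largest multiplicity of a real
zero of the determinant of a member of the hull, with $\kappa=1$ if
there are no such zeros.  When $Q\ge0$ has bounded spectrum and
$\det Q\not\equiv0$, the number $\kappa$ is finite, and we prove in
Theorem~\ref{main} that the outer factor is almost periodic provided
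\begin{equation}\label{entropy}
  \int_0^1\log N(\eps^\kappa)\,d\eps<\infty .
\end{equation}
Every trigonometric polynomial satisfies \eqref{entropy}.  For
quasi-periodic functions, \eqref{entropy} yields a Dini condition which
cannot be weakened when zeros are present.  In particular, a
nonnegative function with bounded spectrum and absolutely convergent
Fourier series can have an outer factor which is not almost periodic.

We do not estimate the argument of $P$ directly.  For a strictly
positive polynomial the factor is read off from one column of the
inverse of a Toeplitz operator, and it may be differentiated with
respect to the symbol.  If the spectrum is bounded, the derivative is
controlled by local averages of $Q^{-1}$ rather than by its supremum.
This gives a H\"older estimate for the factor in every $L^p$, with a
constant linear in $p$ and independent of the number of frequencies.
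We apply the estimate to the translates of $Q$, and obtain continuity
from the chaining method of Dudley \cite{Du} and Pisier \cite{Pi}.

Section 2 contains the auxiliary estimates.  In Section 3 we give
necessary and sufficient conditions for almost periodicity of the outer
factor, prove the entropy criterion, and show that it is sharp.
Section 4 treats trigonometric polynomials, for which we also study
H\"older continuity and absolute convergence.

\section{Auxiliary results on factors and small values}

Functions take values in the $n\times n$ matrices unless stated
otherwise, and $|A|$ is the operator norm of $A$.  Fix a countable
subgroup $\Lambda$ of $\R$.  Let $K$ be the compact dual of the
discrete group $\Lambda$, with Haar probability measure $\sigma$ and
characters $\chi_\lambda$, $\lambda\in\Lambda$.  A real number $x$
determines the point $\lambda\mapsto e^{i\lambda x}$ of $K$, which we
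also call $x$.  These points are dense, and almost periodic functions
with spectrum in $\Lambda$ are identified with continuous functions on
$K$.  If $\Lambda$ has a basis $\omega=(\omega_1,\ldots,\omega_d)$,
then $K=\T^d=\R^d/2\pi\Z^d$ and $x$ corresponds to $x\omega$.

For a function $f$ on $K$ we write $\hat f(\lambda)$ for its Fourier
coefficients and $\|f\|_p$ for the $L^p(\sigma)$ norm of $|f|$.  We
also put
\begin{equation*}
  f_\theta(x)=f(\theta+x),\qquad
  [f]=\sup_{\theta\in K}\int_0^1|f_\theta(x)|\,dx .
\end{equation*}
Then $\|f\|_1\le[f]$, and the hull of a continuous $f$ is
$\{f_\theta:\theta\in K\}$.  For a Schwartz function $\varphi$ on $\R$
let $(\varphi*f)(\theta)=\int\varphi(x)f(\theta-x)\,dx$.  This
multiplies $\hat f(\lambda)$ by $\hat\varphi(\lambda)$, and
$\|\varphi*f\|_\infty\le C_\varphi[f]$.  The Wiener algebra $W$ consists
of the $f$ with $\sum|\hat f(\lambda)|<\infty$, and $W_+$ is the
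subalgebra with spectrum in $[0,\infty)$.  Finally,
$\Pi f=\sum_{\lambda>0}\hat f(\lambda)\chi_\lambda$.

The first lemma is the theorem of M.~Riesz for ordered groups, due to
Bochner and Helson (see \cite[Chapter 8]{Ru}).  We recall why the
constant is that of the circle.

\begin{lemma}\label{riesz}
  For $f\in W$ and $1<p<\infty$ we have
  $\|\Pi f\|_p\le C\frac{p^2}{p-1}\|f\|_p$, where $C$ depends only on
  $n$.
\end{lemma}

\begin{proof}
  It suffices to treat a scalar trigonometric polynomial.  Its
  frequencies generate a free abelian group.  Approximating a basis by
  rationals and clearing denominators, we get a homomorphism $\ell$ of
  this group into $\Z$ which preserves the sign of each frequency.
  Apply the classical inequality to
  $t\mapsto\sum\hat f(\lambda)\chi_\lambda(\theta)e^{i\ell(\lambda)t}$,
  take $p$th powers, and integrate in $\theta$.  For fixed $t$ the
  character $\lambda\mapsto e^{i\ell(\lambda)t}$ extends to $\Lambda$,
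  so it only translates $f$ and $\Pi f$ by a point of $K$.
\end{proof}

The factorization in the next lemma is known (\cite{Sp}, \cite{RSW}).
We include a proof because we need the dependence on a parameter.  The
description of the constant coefficient by a Schur complement is as in
\cite{DW}.  Here $R>0$ means that $R$ is positive definite at every
point of $K$.

\begin{lemma}\label{factor}
  Let $R>0$ be a trigonometric polynomial.  There is exactly one
  invertible element $F=\Phi(R)$ of $W_+$ with $F^*F=R$ and
  $\hat F(0)>0$.  If $R$ has spectrum in $[-\tau,\tau]$, then $F$ has
  spectrum in $[0,\tau]$.  If $R_t>0$ is a $C^1$ family with
  frequencies in a fixed finite set, then $\Phi(R_t)$ is a $C^1$ family
  in $W$.
\end{lemma}

\begin{proof}
  Choose $0<a<b$ with $aI\le R\le bI$.  The Toeplitz operator
  $T=(\hat R(\lambda-\mu))_{\lambda,\mu\ge0}$ is a compression of
  multiplication by $R$.  Thus $aI\le T\le bI$ and
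  \begin{equation*}
    T^{-1}=b^{-1}\sum_{k\ge0}(I-b^{-1}T)^k .
  \end{equation*}
  If $R$ has $s$ frequencies, then column $0$ of $(I-b^{-1}T)^k$ has at
  most $(k+1)^s$ nonzero entries, each of norm at most $(1-a/b)^k$.
  Hence $G=\sum_{\lambda\ge0}(T^{-1})_{\lambda0}\chi_\lambda$ lies in
  $W_+$.  For a family $R_t$, the same count shows that the
  differentiated series converges in $W$, locally uniformly in $t$.

  We have $\hat G(0)=S^{-1}$, where $S>0$ is the Schur complement of
  $T$ supported on the index $0$.  By the definition of $G$, the
  function $RG-I$ has only negative frequencies.  So $G^*R\in W_+$,
  with constant coefficient $I$.  Then $G^*RG$ is a selfadjoint element
  of $W_+$, hence a constant, and the constant is $S^{-1}$.  It follows
  that
  \begin{equation*}
    F=S^{-1/2}G^{-1}=S^{1/2}G^*R
  \end{equation*}
  is invertible in $W_+$, with $F^*F=R$ and $\hat F(0)=S^{1/2}$.  The
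  second formula gives the differentiability.  It also gives the bound
  on the spectrum, since $G^*$ has no positive frequencies.

  If $\tilde F$ is another such factor, then $\tilde FF^{-1}$ is
  unitary valued and invertible in $W_+$, so it is a constant unitary.
  Since both constant coefficients are positive, it equals $I$.
\end{proof}

By uniqueness, $\Phi$ commutes with translations.  We next estimate its
derivative.

\begin{lemma}\label{deriv}
  For a family as in Lemma \ref{factor}, let $F=\Phi(R_t)$ and
  $X=(F^*)^{-1}R_t'F^{-1}$, where primes denote derivatives in $t$.
  Then
  \begin{equation}\label{d1}
    \|F'\|_p\le C\tfrac{p^2}{p-1}\,\|F\|_\infty\|X\|_p,\qquad
    1<p<\infty,
  \end{equation}
  with $C$ depending only on $n$.  If the frequencies lie in
  $[-\tau,\tau]$, then
  \begin{equation}\label{d2}
    \|F'\|_p\le Cp\,\|F\|_\infty[X],\qquad 2\le p<\infty,
  \end{equation}
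  with $C$ depending only on $n$ and $\tau$.
\end{lemma}

\begin{proof}
  We use the linearization that underlies Wilson's algorithm \cite{Wi}.
  Differentiating $F^*F=R_t$ gives $X=Z+Z^*$, where
  $Z=F'F^{-1}\in W_+$.  Thus
  \begin{equation}\label{lin}
    F'=(\Pi X+\hat Z(0))F .
  \end{equation}
  Take an orthonormal basis in which $\hat F(0)$ is diagonal, with
  entries $s_j>0$, and let $(y_{jk})$ be the selfadjoint matrix
  $\hat F(0)'$.  The entries of $\hat Z(0)$ are $y_{jk}/s_k$, and those
  of $\hat X(0)$ are $y_{jk}(1/s_j+1/s_k)$.  Therefore
  $|\hat Z(0)|\le\sqrt n\,|\hat X(0)|\le\sqrt n\,\|X\|_1$, and
  \eqref{d1} follows from Lemma \ref{riesz}.

  For \eqref{d2}, choose Schwartz functions with $\hat\varphi=1$ on
  $[0,\tau+1]$, $\hat\psi=1$ on $[0,\tau]$, and $\hat\psi=0$ on
  $[\tau+1,\infty)$.  Put $Y=\varphi*X$.  The spectrum of $F'$ lies in
  $[0,\tau]$, while that of $(\Pi(X-Y))F$ lies in $(\tau+1,\infty)$.
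  Convolving \eqref{lin} with $\psi$, we find
  \begin{equation*}
    F'=\psi*\big((\Pi Y+\hat Z(0))F\big).
  \end{equation*}
  Now use Lemma \ref{riesz} and $\|Y\|_p\le\|Y\|_\infty\le C[X]$.
\end{proof}

Call a continuous function $Q\ge0$ on $K$ {\it admissible} if either
$Q>0$, or $Q$ has bounded spectrum and $\det Q\not\equiv0$.  Let
$\tau\le\infty$ be the supremum of its spectrum, and let $\kappa$ be as
in the introduction.  From now on constants may depend on $Q$.  They do
not depend on $p$ when a factor $p$ is displayed.

Small values of scalar functions with bounded spectrum were studied by
Lawton \cite{L19}, who proved that the logarithm is integrable on $K$.
We need an estimate on each unit interval, with the exact exponent.

\begin{lemma}\label{small}
  Let $Q$ be admissible.  Then $\kappa<\infty$.  If $\kappa=1$, then
  $Q^{-1}$ is bounded.  Otherwise $\kappa$ is even, and for each
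  $a>1/\kappa$,
  \begin{equation}\label{avg}
    \big[\,|(Q+\eps I)^{-1}|^a\,\big]\le C_a\,\eps^{1/\kappa-a},
    \qquad\eps>0 .
  \end{equation}
  In both cases $L=\int_K\log\det Q\,d\sigma$ is finite, the functions
  \begin{equation*}
    J_y(\theta)=\frac1\pi\int_\R\frac{y}{x^2+y^2}\log\det Q_\theta(x)
    \,dx,\qquad y\ge1,
  \end{equation*}
  are finite and continuous on $K$, and $J_y(\theta)\to L$ as
  $y\to\infty$.
\end{lemma}

\begin{proof}
  Put $D=\det Q$.  Poisson means of an almost periodic function tend
  uniformly to its mean value, so everything is clear if $D$ has no
  zero in $K$.  Suppose that it has one.  Then $D$ has bounded
  spectrum, and $D=\varphi*D$ for a Schwartz function $\varphi$ with
  $\hat\varphi$ of compact support.  Hence each $D_\theta$ is entire,
  and the functions $D^{(j)}(\theta)=D_\theta^{(j)}(0)$ are continuous
  on $K$.  No $D_\theta$ vanishes identically, since $\theta+\R$ is
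  dense.  So the open sets $\{D^{(j)}\ne0\}$ cover $K$, and compactness
  gives $\kappa<\infty$.  As $D\ge0$, $\kappa$ is even.

  The functions $D^{(0)},\ldots,D^{(\kappa)}$ have no common zero.  By
  uniform continuity there are $c,\delta>0$ such that, for every
  $\theta$ and every interval of length $\delta$, some $j\le\kappa$
  satisfies $|D_\theta^{(j)}|\ge c$ on that interval.  If $j\ge1$, the
  part of the interval where $D_\theta\le t$ has measure at most
  $C_j(t/c)^{1/j}$, by the standard sublevel set estimate (see
  \cite{CCW}).  If $j=0$, it is empty for $t<c$.  Consequently
  \begin{equation}\label{sub}
    \operatorname{meas}\{x\in[0,1]:D_\theta(x)\le t\}\le Ct^{1/\kappa},
    \qquad t>0,\ \theta\in K .
  \end{equation}
  The least eigenvalue of $Q$ is at least $D/\|Q\|_\infty^{n-1}$, so it
  satisfies \eqref{sub} too.  The left side of \eqref{avg} is therefore
  at most $Ca\int_0^\infty t^{1/\kappa}(t+\eps)^{-a-1}\,dt$, which
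  proves \eqref{avg}.

  In the same way,
  \begin{equation*}
    [\log(D+\eps)-\log D]\le
    C\int_0^\infty\frac{\eps\,t^{1/\kappa}}{t(t+\eps)}\,dt
    =C'\eps^{1/\kappa}.
  \end{equation*}
  Replacing $D$ by $D+\eps$ thus changes $L$ and $J_y(\theta)$ by
  $O(\eps^{1/\kappa})$, uniformly in $\theta$ and $y\ge1$.  The
  remaining assertions hold for $D+\eps$, and hence for $D$.
\end{proof}

The last lemma is the entropy theorem of Dudley and Pisier (\cite{Du},
\cite{Pi}) for increments with exponential tails.  On a group it has a
short proof by averaging.

\begin{lemma}\label{chain}
  Let $\Delta:K\to[0,\infty)$ be continuous, even and subadditive, with
  $\Delta(0)=0$.  Put $\nu(\eps)=1/\sigma\{\Delta<\eps\}$, and suppose
  that $E(\delta)=\int_0^\delta(1+\log\nu(\eps))\,d\eps$ is finite.  If
  $f\in L^\infty(K)$ satisfies
  \begin{equation*}
    \|f(\cdot+u)-f\|_p\le p\,\Delta(u),\qquad u\in K,\ 2\le p<\infty,
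  \end{equation*}
  then $f$ has a continuous version, and for this version
  $|f(\theta+u)-f(\theta)|\le CE(\Delta(u))$.
\end{lemma}

\begin{proof}
  For $k\in\Z$ let $B_k=\{\Delta<2^{-k}\}$ and $\nu_k=\nu(2^{-k})$.
  Let $f_k(\theta)$ be the average of $f$ over $\theta+B_k$.  Then
  $f_k$ is continuous and $\|f_k-f\|_2\le2^{1-k}$.

  Suppose $\Delta(u)\le2^{-k}$.  The difference
  $f_{k+1}(\theta+u)-f_k(\theta)$ is the average of
  $f(\theta+u+v')-f(\theta+v)$ over $v\in B_k$ and $v'\in B_{k+1}$.
  Apply Jensen's inequality, substitute $w=u+v'-v$ for $v'$, and let
  $v$ range over all of $K$.  This gives
  \begin{equation*}
    |f_{k+1}(\theta+u)-f_k(\theta)|^p\le\nu_{k+1}^2
    \int_{\Delta(w)<3\cdot2^{-k}}\|f(\cdot+w)-f\|_p^p\,d\sigma(w)
    \le\nu_{k+1}^2(3p2^{-k})^p .
  \end{equation*}
  With $p=2+\log\nu_{k+1}$, we obtain
  \begin{equation*}
    |f_{k+1}(\theta+u)-f_k(\theta)|\le
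    a_k:=3e^2\,2^{-k}(2+\log\nu_{k+1}).
  \end{equation*}
  Since $\nu$ is nonincreasing, $\sum_{j\ge k}a_j\le CE(2^{-k-1})$.
  Taking $u=0$ shows that $f_k$ converges uniformly.  Taking $k$ with
  $2^{-k-1}<\Delta(u)\le2^{-k}$ gives the stated bound, which is
  immediate when $\Delta(u)=0$.
\end{proof}

\section{Almost periodic outer factorization}

Let $H^\infty$ denote the bounded analytic functions in the upper
half-plane, identified with their boundary values.  A square matrix
function $P\in H^\infty$ is {\it outer} if $\det P$ is outer.  For this
it is necessary and sufficient that $\log|\det P(i)|$ be finite and at
least the Poisson integral of $\log|\det P|$ at $i$.  The two are then
equal, at $i$ and at every other point.  Invertible elements of $W_+$
are outer on each line $\theta+\R$.

Recall the theorem of Wiener and Masani (\cite{WM}; see also \cite{HL},
\cite{RR}).  If $Q\ge0$ is bounded on $\R$ and $(1+x^2)^{-1}\log\det Q$
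is integrable, then $Q=P^*P$ for an outer $P$, which is unique up to a
constant unitary factor on the left.  By Lemma \ref{small}, this
applies to every member of the hull of an admissible function.

We first show that the factor is stable under perturbations of $Q$.
Estimates in $H^2$ of the circle may be found in \cite{ESS}; what
matters here is the growth in $p$.  Let $\mathcal R$ be the set of
trigonometric polynomials $R$ on $K$ whose frequencies have modulus at
most $\tau$, and which satisfy $0<R-Q\le(4\|Q\|_\infty+1)I$.  Adding
small constants to the Bochner-Fej\'er means of $Q$, we obtain a
sequence $R_j\in\mathcal R$ with $1\ge\|R_j-Q\|_\infty\to0$, which we
now fix.  Put
\begin{equation*}
  \rho(u)=\|Q(\cdot+u)-Q\|_\infty,\qquad u\in K .
\end{equation*}

\begin{proposition}\label{stable}
  Let $Q$ be admissible.  There is an $F\in L^\infty(K)$ with spectrum
  in $[0,\tau]$ and $F^*F=Q$ such that, for $2\le p<\infty$,
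  \begin{align}
    \|\Phi(R)-F\|_p&\le Cp\,\|R-Q\|_\infty^{1/\kappa},
    &&R\in\mathcal R,\label{s1}\\
    \|F(\cdot+u)-F\|_p&\le Cp\,\rho(u)^{1/\kappa},&&u\in K.\label{s2}
  \end{align}
\end{proposition}

\begin{proof}
  Let $A,B\in\mathcal R$ both lie within $\delta\le4\|Q\|_\infty+1$ of
  $Q$, so that $\|A-B\|_\infty\le\delta$.  Join them by the polygonal
  path $R_t$ with vertices $A$, $A+\delta I$, $B+\delta I$, $B$.  Where
  $R_t\ge Q+sI$ with $s>0$, the function $X$ of Lemma \ref{deriv}
  satisfies $|X|\le|R_t'|\,|(Q+sI)^{-1}|$.  Hence
  \begin{equation*}
    \|\Phi(R_t)'\|_p\le Cp\,\|R_t'\|_\infty\,s^{1/\kappa-1}.
  \end{equation*}
  For $\kappa=1$ this follows from \eqref{d1}, and for $\kappa>1$ from
  \eqref{d2} and \eqref{avg}.  The first and last segments each
  contribute at most $Cp\int_0^\delta s^{1/\kappa-1}\,ds$.  On the
  middle segment we may take $s=\delta$.  Thus
  \begin{equation*}
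    \|\Phi(A)-\Phi(B)\|_p\le Cp\,\delta^{1/\kappa}.
  \end{equation*}
  So the uniformly bounded sequence $\Phi(R_j)$ converges in every
  $L^p$, $p<\infty$.  Its limit $F$ has spectrum in $[0,\tau]$ and
  satisfies $F^*F=Q$ and \eqref{s1}.

  Now let $A=R_j+\rho(u)I$.  Both $A$ and $A(\cdot+u)$ belong to
  $\mathcal R$ and lie within $2\rho(u)+\|R_j-Q\|_\infty$ of $Q$.
  Since $\Phi$ commutes with translations,
  \begin{equation*}
    \|F(\cdot+u)-F\|_p\le\|F-\Phi(A)\|_p+\|\Phi(A(\cdot+u))-F\|_p .
  \end{equation*}
  Apply \eqref{s1} and let $j\to\infty$ to get \eqref{s2}.
\end{proof}

{\bf Remark.}  Letting $y\to\infty$ in the Poisson formula for
$\log|\det\Phi(R_j)(iy)|$, and then letting $j\to\infty$, we see that
$2\log\det\hat F(0)=L$.  So $F$ is the outer factor of $Q$ on $K$ in
the sense of Helson and Lowdenslager.

The next theorem describes the relation between $F$ and the factor on
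the line.  For scalar $Q>0$, related statements appear in \cite{L19b}
and \cite{L21}.

\begin{theorem}\label{equiv}
  Let $Q$ be admissible, let $P$ be its outer factor on $\R$, and let
  $F$ be as in Proposition \ref{stable}.  Then $F_\theta$ is an outer
  factor of $Q_\theta$ for almost every $\theta$.  The following are
  equivalent:
  \begin{enumerate}[(i)]
  \item $P$ is almost periodic;
  \item $F$ has a continuous version.
  \end{enumerate}
  In this case $F_\theta$ is outer for every $\theta$, and $P=UF|_\R$
  for a constant unitary $U$.  Moreover, (i) implies the following
  condition, and is equivalent to it when $\tau<\infty$:
  \begin{enumerate}
  \item[(iii)] as $y\to\infty$, $P(x+iy)$ tends to a constant
    invertible matrix, uniformly in $x$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  We repeatedly use the following observation.  Suppose that uniformly
  bounded functions $P_j\in H^\infty$ converge almost everywhere on
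  $\R$ to $\tilde P$, that $\tilde P^*\tilde P=Q_\theta$, and that
  \begin{equation}\label{test}
    \liminf_j\,2\log|\det P_j(i)|\ge J_1(\theta).
  \end{equation}
  Then $\tilde P\in H^\infty$ and $P_j(i)\to\tilde P(i)$, so $\tilde P$
  is outer.  Condition \eqref{test} holds for $P_j=\Phi(R_j)_\theta$,
  because $R_j\ge Q$.  It also holds if $P_j$ is an outer factor of
  $Q_{\theta_j}$ and $\theta_j\to\theta$, because $J_1$ is continuous.

  A subsequence of $\Phi(R_j)$ converges to $F$ almost everywhere.
  Fubini's theorem and the observation give the first assertion.  If
  $F$ is continuous, approximate any $\theta$ by points $\theta_j$ at
  which $F_{\theta_j}$ is outer.  The observation shows that $F_\theta$
  is outer.  Taking $\theta=0$ gives $P=UF|_\R$, so (ii) implies (i).

  Assume (i).  The functions $B_j=P\,\Phi(R_j)^{-1}$ are almost
  periodic and outer, and they are contractive since $Q\le R_j$.  Their
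  mean values $M_j=\lim_{y\to\infty}B_j(iy)$ satisfy
  \begin{equation*}
    2\log|\det M_j|=L-\int_K\log\det R_j\,d\sigma\to0,
  \end{equation*}
  by Lemma \ref{small} and dominated convergence.  As the $M_j$ are
  contractions, a subsequence tends to a unitary $U$.  The mean value
  of $\tr(B_j-M_j)^*(B_j-M_j)$ is at most $n-\tr M_j^*M_j$.  Hence
  $U\Phi(R_j)\to P$ in mean square along the subsequence.  So $P$ and
  $UF$ have the same Fourier coefficients, and $U^*P$ is a continuous
  version of $F$.  This proves (ii).  Also, $P(x+iy)$ tends uniformly
  to the mean value $M$ of $P$, and $2\log|\det M|=L$.  This proves
  (iii).

  Finally, assume (iii), with limit $M$, and let $\tau<\infty$.  The
  functions $\Phi(R_j)|_\R$ are entire and bounded by
  $Ce^{\tau|\im z|}$.  By Montel's theorem and the observation, the
  same is true of $P$.  Thus the real translates of $P$ form a normal
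  family.  Let $x_j$ be real numbers which converge in $K$ to $\theta$.
  Any locally uniform limit $\tilde P$ of a subsequence of
  $P(\cdot+x_j)$ is an outer factor of $Q_\theta$, and
  $\tilde P(iy)\to M$ by the uniformity in (iii).  Since $M$ is
  invertible, these properties determine $\tilde P$.  So $P(x_j)$
  converges to a limit that depends only on $\theta$, and $P$ extends
  continuously to the compact metrizable group $K$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
  Let $Q$ be admissible and satisfy \eqref{entropy}.  Then the outer
  factor of $Q$ is almost periodic, with spectrum in
  $\Lambda\cap[0,\tau]$.
\end{theorem}

\begin{proof}
  The distance between $Q_\theta$ and $Q_{\theta'}$ is
  $\rho(\theta-\theta')$.  Hence $N(\eps)$ translates of
  $\{\rho<\eps\}$ cover $K$, and $\sigma\{\rho<\eps\}\ge1/N(\eps)$.
  Let $\Delta=C\rho^{1/\kappa}$, with $C$ as in \eqref{s2}.  This
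  function is continuous, even and subadditive, and
  $\nu(\eps)\le N((\eps/C)^\kappa)$.  By \eqref{entropy} and Lemma
  \ref{chain}, $F$ has a continuous version.  Apply Theorem
  \ref{equiv}.
\end{proof}

\begin{corollary}\label{dini}
  The outer factor of an admissible $Q$ is almost periodic in each of
  the following cases:
  \begin{enumerate}[(i)]
  \item $Q(x)=\sum_{j\ge1}A_je^{i\lambda_jx}$, where $|A_j|=O(j^{-a})$
    for some $a>\kappa+1$;
  \item $K=\T^d$, and the modulus of continuity $w$ of $Q$ on $\T^d$
    satisfies
    \begin{equation}\label{dinieq}
      \int_0^1w(t)^{1/\kappa}\,\frac{dt}t<\infty .
    \end{equation}
  \end{enumerate}
\end{corollary}

\begin{proof}
  In case (i), the terms after the first $m=O(\eps^{-1/(a-1)})$ have
  total norm less than $\eps/4$.  Prescribing
  $\chi_{\lambda_1}(\theta),\ldots,\chi_{\lambda_m}(\theta)$ to within
  a small multiple of $\eps$ therefore determines $Q_\theta$ to within
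  $\eps$.  So $\log N(\eps)\le C\eps^{-1/(a-1)}\log(2/\eps)$, and
  \eqref{entropy} holds.

  In case (ii), $\log N(\eps^\kappa)\le C(k+1)$, where $k\ge0$ is the
  least integer with $w(2^{-k})^{1/\kappa}<\eps$.  The integral in
  \eqref{entropy} is thus at most $C+C\sum_{k\ge0}w(2^{-k})^{1/\kappa}$,
  which is finite.
\end{proof}

Condition \eqref{dinieq} is best possible for every even $\kappa$.
Moreover, the decay in (i) cannot be replaced by absolute convergence,
so the theorem of Krein and Levin fails without strict positivity.

\begin{theorem}\label{sharp}
  Let $\kappa\ge2$ be even, and let $w$ be a concave modulus of
  continuity for which \eqref{dinieq} fails.  Then there is a scalar
  admissible $Q$ with $K=\T^2$, with this value of $\kappa$, and with
  modulus of continuity $O(w)$, whose outer factor is not almost
  periodic.  For $\kappa=4$ and $w(t)=(4-\log t)^{-3}$, the function
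  $Q$ has an absolutely convergent Fourier series.
\end{theorem}

\begin{proof}
  Let $Y$ be the continuous function of period $1$ which vanishes on
  $[-\frac12,0]$, equals $w^{1/\kappa}$ on $[0,\frac14]$, and is affine
  on $[\frac14,\frac12]$.  Then $V=Y^\kappa$ has bounded variation and
  modulus of continuity $O(w)$.  For an irrational $\alpha$, to be
  chosen later, put
  \begin{equation*}
    Q(z)=\sin^\kappa(\pi z)\prod_{j\in\Z}
    \Big(1+\frac{V(j\alpha)}{(z-j)^\kappa}\Big).
  \end{equation*}
  This is an entire function, nonnegative on $\R$ and bounded by
  $Ce^{\kappa\pi|\im z|}$.  We have $Q(x)=\Psi(x,\alpha x)$, where
  \begin{equation*}
    \Psi(s,t)=\sin^\kappa(\pi s)\prod_{j\in\Z}
    \Big(1+\frac{V(t+(j-s)\alpha)}{(s-j)^\kappa}\Big)
  \end{equation*}
  has period $1$ in both variables.  On the strip $|s|\le\frac34$, the
  sine and the factor with $j=0$ combine to give
  \begin{equation*}
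    \Big(\frac{\sin\pi s}s\Big)^\kappa\big(s^\kappa+V(t-s\alpha)\big).
  \end{equation*}
  The other factors are at least $1$.  They differ from $1$ by
  $O(j^{-2})$ in the Banach algebra of bounded functions on the strip
  with modulus of continuity $O(w)$.  Hence $\Psi$ has modulus $O(w)$,
  and its zeros along lines of slope $\alpha$ have multiplicity
  $\kappa$.  Being almost periodic and of exponential type, $Q$ has
  bounded spectrum.

  By a theorem of Zygmund \cite[Chapter VI]{Zy}, a periodic function of
  bounded variation with modulus $O(w)$ has an absolutely convergent
  Fourier series if $\sum k^{-1}w(1/k)^{1/2}<\infty$.  This applies to
  $V$ when $w(t)=(4-\log t)^{-3}$.  The product then converges also in
  the algebra of restrictions to the strip of Fourier transforms of
  finite measures.  Since absolute convergence is a local property,
  $\Psi$ has an absolutely convergent Fourier series.  For this $w$,
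  \eqref{dinieq} fails with $\kappa=4$.

  Suppose that the outer factor $P$ is almost periodic.  By Theorem
  \ref{equiv}, $P(iy)$ has a nonzero limit, so a continuous branch of
  its argument is bounded for $y\ge1$.  The integral formula for outer
  functions gives
  \begin{equation*}
    \arg P(iy)-\arg P(i)=\frac1{2\pi}\int_\R k_y\log Q\,dx,\qquad
    k_y(x)=\frac x{x^2+1}-\frac x{x^2+y^2}.
  \end{equation*}
  The kernel $k_y$ is odd, is nonnegative for $x>0$, and satisfies
  \begin{equation}\label{kernel}
    |k_y(x)|\le\min\Big(\frac2{1+|x|},\frac{y^2}{|x|^3}\Big),\qquad
    |k_y'(x)|\le\frac2{1+x^2}.
  \end{equation}
  Use the first bound for $|j|\le2|s|+2$ and the second for the other
  $j$.  This gives
  \begin{equation}\label{shift}
    \sum_j|k_y(j+s)-k_y(j)|\le C\log(2+|s|),
  \end{equation}
  uniformly in $y\ge1$.  Now
  \begin{equation*}
    \log Q(x)=\kappa\log|\sin\pi x|+\sum_jb_j(x-j),\qquad
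    b_j(s)=\log(1+V(j\alpha)s^{-\kappa}).
  \end{equation*}
  The first term is even, and contributes nothing to the integral.
  Also $0\le b_j(s)\le\log(1+\|V\|_\infty s^{-\kappa})$ and
  $\int b_j=c_\kappa Y(j\alpha)$, with $c_\kappa>0$.  By \eqref{shift},
  \begin{equation*}
    \int_\R k_y\log Q\,dx=c_\kappa H(\alpha,y)+O(1),\qquad
    H(\alpha,y)=\sum_jY(j\alpha)k_y(j).
  \end{equation*}
  It remains to find an irrational $\alpha$ for which $H(\alpha,\cdot)$
  is unbounded.

  For fixed $y$, $H$ is continuous in $\alpha$.  So the sets
  $\{\alpha:\sup_yH(\alpha,y)>m\}$ are open, and by Baire's theorem it
  suffices to show that they are dense.  We prove that for each
  fraction $a/q$ in lowest terms, $H(a/q+\eta,1/\eta)\to\infty$ as
  $\eta\downarrow0$.  With $y=1/\eta$, this quantity equals
  \begin{equation*}
    \sum_jY(ja/q)k_y(j)+\sum_j\big(Y(ja/q+j\eta)-Y(ja/q)\big)k_y(j).
  \end{equation*}
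  The sum of $k_y$ over a residue class modulo $q$ differs from
  $q^{-1}\int k_y=0$ by at most the total variation of $k_y$.  So the
  first sum is bounded as $\eta\to0$.  In the second sum, unless $j$ is
  a positive multiple of $q$, the difference in parentheses has modulus
  at most $C_q|j|\eta$.  Indeed, $Y$ is bounded, is locally Lipschitz
  off the integers, and vanishes on $[-\frac12,0]$.  By \eqref{kernel},
  these terms contribute $O(\eta y)=O(1)$.  The remaining terms are
  nonnegative, and $k_y(x)\ge1/(3x)$ for $1\le x\le y/4$.  Their sum is
  therefore at least
  \begin{equation*}
    \frac1{3q}\sum_{1\le l\le1/(4q\eta)}\frac{w(lq\eta)^{1/\kappa}}l .
  \end{equation*}
  These are Riemann sums for a positive multiple of
  $\int_0^{1/4}w(t)^{1/\kappa}\,dt/t=\infty$, so they tend to infinity.
\end{proof}

\section{Outer factors of trigonometric polynomials}

In this section $Q$ is a trigonometric polynomial, and $\Lambda$ is the
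group generated by its frequencies.  We fix a basis $\omega\in\R^d$ of
$\Lambda$, so that $K=\T^d$.  The case $\kappa=1$ is covered by Lemma
\ref{factor}.  In general we have the following form of the
Fej\'er-Riesz theorem.

\begin{theorem}\label{poly}
  Let $Q\ge0$ be a matrix trigonometric polynomial with real
  frequencies in $[-\tau,\tau]$ and $\det Q\not\equiv0$.  Then $Q=P^*P$,
  where $P$ is outer and almost periodic, with spectrum in
  $\Lambda\cap[0,\tau]$.  If $\kappa\ge2$, then $P(x)=F(x\omega)$,
  where $F$ is H\"older continuous on $\T^d$ with every exponent less
  than $2/\kappa$.
\end{theorem}

\begin{proof}
  The first statement follows from Theorem \ref{main} and Corollary
  \ref{dini}.  For the second, put $F^\eps=\Phi(Q+\eps I)$,
  $0<\eps\le1$.  By \eqref{s1},
  \begin{equation}\label{reg}
    \|F^\eps-F\|_p\le Cp\,\eps^{1/\kappa},\qquad p\ge2 .
  \end{equation}
  Let $v\in\R^d$ be a unit vector.  Since $Q(\theta\pm sv)\ge0$,
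  Taylor's formula gives $\pm\partial_vQ\le s^{-1}Q+CsI$ for all $s>0$.
  At each point take $s^2$ to be the least eigenvalue of $Q+\eps I$.
  Then
  \begin{equation*}
    \pm\partial_vQ\le C\,|(Q+\eps I)^{-1}|^{1/2}\,(Q+\eps I).
  \end{equation*}
  Apply Lemma \ref{deriv} to $R_t=Q(\cdot+tv)+\eps I$ at $t=0$.  For
  any $a>\frac12$, the last inequality shows that
  \begin{equation*}
    |X|\le C|(Q+\eps I)^{-1}|^{1/2}\le C_a|(Q+\eps I)^{-1}|^a .
  \end{equation*}
  So \eqref{d2} and \eqref{avg} yield
  $\|\partial_vF^\eps\|_p\le C_ap\,\eps^{1/\kappa-a}$.  Combine this
  with \eqref{reg}, and for $|u|\le1$ take $\eps=|u|^{1/a}$.  We get
  \begin{equation*}
    \|F(\cdot+u)-F\|_p\le
    C_ap\big(\eps^{1/\kappa}+|u|\eps^{1/\kappa-a}\big)
    =2C_ap\,|u|^{1/(a\kappa)} .
  \end{equation*}
  Lemma \ref{chain}, with $\Delta$ a multiple of $|u|^{1/(a\kappa)}$,
  gives the modulus of continuity $O(t^{1/(a\kappa)}\log(2/t))$.  Since
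  $a>\frac12$ is arbitrary, the result follows.
\end{proof}

We turn to absolute convergence.  For $d=1$ the factor is a polynomial.
For $d=2$ the conclusion of the Krein-Levin theorem still holds in the
presence of zeros.

\begin{theorem}\label{two}
  Let $Q\ge0$ be a scalar trigonometric polynomial with $d=2$.  Then
  its outer factor has an absolutely convergent Fourier series.
\end{theorem}

\begin{proof}
  We may assume $\kappa\ge2$.  For translation in the $j$th coordinate,
  the function $X$ of the preceding proof is $\partial_j\log(Q+\eps)$.
  On each circle in this direction, $Q$ has a bounded number of
  intervals of monotonicity.  Hence $\|X\|_1\le C\log(2/\eps)$, while
  $\|X\|_\infty\le C/\eps$.  Using \eqref{d1} with $p$ close to $1$, we
  get $\|\partial_jF^\eps\|_1\le C_\eta\eps^{-\eta}$ for every
  $\eta>0$.  Take $\eps=|u|^\kappa$ and $\eta=1/(2\kappa^2)$.  Together
  with \eqref{reg}, this gives
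  \begin{equation*}
    \|F(\cdot+u)-F\|_1\le C|u|^{1-1/(2\kappa)} .
  \end{equation*}
  By Theorem \ref{poly}, $\|F(\cdot+u)-F\|_\infty\le C|u|^{1/\kappa}$.
  Therefore $\|F(\cdot+u)-F\|_2^2\le C|u|^{1+1/(2\kappa)}$.

  Let $\Gamma_r$ be the set of $k\in\Z^2$ with
  $2^r\le\max|k_j|<2^{r+1}$ and $0\le k\cdot\omega\le\tau$.  Parseval's
  identity, with $u=(2^{-r},0)$ and $u=(0,2^{-r})$, shows that
  \begin{equation*}
    \sum_{k\in\Gamma_r}|\hat F(k\cdot\omega)|^2\le
    C2^{-r(1+1/(2\kappa))} .
  \end{equation*}
  Since $\Gamma_r$ lies in a fixed strip, it has $O(2^r)$ elements.  By
  the Cauchy-Schwarz inequality,
  $\sum_{k\in\Gamma_r}|\hat F(k\cdot\omega)|\le C2^{-r/(4\kappa)}$,
  which is summable in $r$.
\end{proof}

A single example shows that Theorem \ref{two} does not extend to three
frequencies, and that the bound $2/\kappa$ in Theorem \ref{poly} cannot
in general be raised.

\begin{proposition}\label{three}
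  Let $\omega_1,\omega_2,\omega_3$ be rationally independent, and let
  \begin{equation*}
    Q(x)=\big(\tfrac52-\cos\omega_1x-\cos\omega_2x-\cos\omega_3x\big)^2.
  \end{equation*}
  Then $\kappa=4$.  The outer factor does not have an absolutely
  convergent Fourier series, and on $\T^3$ it is not H\"older
  continuous with any exponent greater than $\frac12$.
\end{proposition}

\begin{proof}
  Put $h(\theta)=\frac52-\sum\cos\theta_j$.  The zero set of $h$ is a
  smooth compact surface in the cube $|\theta_j|\le\pi/3$, where the
  Hessian of $h$ is positive definite.  So the zeros of $h$ along lines
  are at most double.  Choose a vector $e'\ne0$ orthogonal to $\omega$,
  and let $\theta^0$ maximize $\theta\cdot e'$ on the surface.  Then
  $\omega$ is tangent at $\theta^0$, and so $\kappa=4$.  Let $e\ne0$ be
  a tangent vector which is orthogonal to $\omega$ with respect to the
  Hessian.  After rescaling $e'$,
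  \begin{equation*}
    h(\theta^0+z\omega+ue+ve')=v+Az^2+Bu^2+O(|v|r+r^3),
  \end{equation*}
  where $r=|z|+|u|+|v|$ and $A,B>0$.  By the Weierstrass preparation
  theorem, near the origin this is a nonvanishing analytic function
  times $(z-a)^2+b$.  Here $a$ and $b$ are real analytic functions of
  $(u,v)$ that vanish at $0$.  Comparing Taylor coefficients at $0$
  gives $b_v=1/A$, $b_u=0$ and $b_{uu}=2B/A$.  Thus
  $b=c(u,v)(v-g(u))$, with $c>0$ and $g$ analytic, $g(0)=0$, and
  $g''(0)=-2B$.

  Let $f(z;u,v)$ be the entire extension of
  $x\mapsto F(\theta^0+x\omega+ue+ve')$.  By Theorem \ref{equiv} it has
  no zeros in the upper half-plane, and
  $f(z)\overline{f(\bar z)}=h^2$.  Fix a small $\delta>0$, and then a
  small closed square $\Omega$ centered at $0$.  For $(u,v)\in\Omega$,
  $f$ has no zeros on $|z|=\delta$ and exactly two inside.  They are
  $a\pm\sqrt{-b}$ if $b\le0$, and $a-i\sqrt b$, counted twice, if
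  $b>0$.  With $b_+=\max(b,0)$, it follows that
  \begin{equation}\label{roots}
    \frac1{2\pi i}\int_{|z|=\delta}z\,\frac{\partial_zf}f\,dz
    =2a-2i\,b_+^{1/2}.
  \end{equation}
  Since $F$ has bounded spectrum, $f$ and $\partial_zf$ are
  convolutions of $F$ along lines with kernels that are bounded in
  $L^1$ for $|z|=\delta$.  So any H\"older exponent of $F$ is inherited
  by \eqref{roots}, and it cannot exceed $\frac12$.

  Suppose that $F\in W$.  Let $\mathcal A$ be the Banach algebra of
  restrictions to $\Omega$ of Fourier transforms of finite measures on
  $\R^2$.  It contains the smooth functions, and by Wiener's lemma its
  nonvanishing elements are invertible.  The Fourier series of $F$
  shows that $z\mapsto f(z;\cdot,\cdot)$ is an entire
  $\mathcal A$-valued function.  By \eqref{roots},
  $(v-g(u))_+^{1/2}\in\mathcal A$.  Let $\beta$ be a smooth function of
  small support which equals $1$ near $0$, and put
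  $\gamma(t)=\beta(t)t_+^{1/2}$.  Then $\beta(u)\gamma(v-g(u))$ has an
  integrable Fourier transform.  This transform is
  \begin{equation*}
    \hat\gamma(\eta)\,G(\xi,\eta),\qquad
    G(\xi,\eta)=\int\beta(u)e^{-i(\xi u+\eta g(u))}\,du .
  \end{equation*}
  We estimate it by a classical argument (see \cite{Ka}).  Van der
  Corput's lemma gives $|G|\le C|\eta|^{-1/2}$, while
  $\int|G|^2\,d\xi$ is a positive constant by Plancherel's theorem.
  Hence $\int|G|\,d\xi\ge c|\eta|^{1/2}$.  Since
  $|\hat\gamma(\eta)|\ge c|\eta|^{-3/2}$ for large $|\eta|$, the
  transform is not integrable.  This is a contradiction.
\end{proof}

Finally we consider the assumption on the determinant.  A polynomial
$Q\ge0$ of generic rank $r<n$ still has an outer factor, now of size
$r\times n$ (see \cite{RR}).  With integer frequencies this factor is a
polynomial.  With real frequencies there can be a topological
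obstruction to almost periodicity.

\begin{proposition}\label{rank}
  There is a $3\times3$ trigonometric polynomial $Q\ge0$ of generic
  rank $2$, with $d=6$, which is not of the form $P^*P$ for any
  $2\times3$ almost periodic function $P$.
\end{proposition}

\begin{proof}
  Take rationally independent $\omega_1,\ldots,\omega_6$.  Let
  $q(\theta)$ be the column with entries
  $\sin\theta_{2j-1}+i\sin\theta_{2j}$, $j=1,2,3$, and put
  $Q=|q|^2I-qq^*$, evaluated at $\theta=x\omega$.  Suppose that $P$
  exists.  Let $\Lambda'$ be the group generated by the $\omega_j$ and
  the spectrum of $P$, and let $K'$ be its dual.  Since $\R^6$ is
  divisible, the map $k\cdot\omega\mapsto k$ extends to a homomorphism
  $\ell:\Lambda'\to\R^6$.  Sending $\theta\in\R^6$ to the character
  $\lambda\mapsto e^{i\theta\cdot\ell(\lambda)}$ defines a continuous
  map into $K'$.  Composing it with $P$, we obtain a continuous
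  $2\times3$ function $\tilde P$ on $\R^6$ with
  $\tilde P^*\tilde P=|q|^2I-qq^*$.

  The map $q$ is a diffeomorphism near $0$.  On a small sphere
  $|q|=\delta$, the columns of $\delta^{-1}\tilde P^*$ form an
  orthonormal basis of $q^\perp$.  These two columns, their multiples
  by $i$, and the vector $iq$ are five independent continuous tangent
  fields on $S^5$.  But $S^5$ is not parallelizable \cite{BM}.
\end{proof}

We do not know whether Theorem \ref{two} holds for matrix coefficients,
since its proof uses the fact that $X$ is a logarithmic derivative.
Operator coefficients are not covered by our results either.  Lemma
\ref{small} relies on the determinant, and the constant in Lemma
\ref{riesz} depends on $n$.

\end{document}
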